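# Exact Quantile Impulse Responses in Time-Varying Quantile VAR Models: Estimation and Simultaneous Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-step quantiles of a quantile vector autoregression are nonlinear in the shock and in the history. With time-varying coefficients, inference has been available only for their best linear projection. We show that the exact response can be estimated at the same rate as a single time-varying coefficient. The estimator runs the fitted quantile process forward with random ranks, without trimming or rearrangement. We prove a Bahadur representation that is uniform over dates, quantiles, histories, shock sizes and all horizons, and we obtain bootstrap bands with asymptotically exact simultaneous coverage. The uniform rate $(\log T/T)^{2/5}$ is minimax optimal. In linear models with a spectral gap, we also find the sharp range of horizons over which the relative error can vanish.

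*Keywords*: Bahadur Representation; Growth-at-Risk; Minimax Rate; Nonlinear Impulse Response; Simultaneous Confidence Band

*JEL Classification*: C14, C32, C53

## 1 Introduction

Quantile vector autoregressions (QVARs) are used to ask how a shock today moves the tails of a future outcome, the question behind the growth-at-risk analysis of Adrian et al. (2019). Gao, Liu and Peng (2026) let the coefficients of such a model drift over time. They define the natural response as the change in a conditional quantile of $y_{i,t+h}$ when $y_{j,t}$ is shifted. Because this response is nonlinear, they replace it by its best linear projection, for which they prove a central limit theorem at one date, one quantile and one horizon. This paper provides estimation and inference for the response itself.

Koenker and Xiao (2006) write a quantile autoregression as a recursion driven by uniform ranks. Chavleishvili and Manganelli (2024) extend this to recursive systems and iterate the fitted quantiles forward. Our estimator is the local version of that construction, and our contribution is its theory. Existing limit results concern other objects: responses along prescribed quantile paths (Chavleishvili and Manganelli, 2024), expected changes in future one-step quantiles (Han et al., 2024), linear quantile projections (Ruzicka, 2024), and the coefficients of non-crossing models (Ando et al., 2026). Chen et al. (2026) leave joint inference over quantiles and horizons for future research.

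More is known about nonlinear *mean* responses (Koop et al., 1996). Vianna (2026) linearizes a simulated estimator for finitely many responses under a parametric transition. Nikolaishvili (2026) constructs bands over shock sizes at finitely many horizons. Fan (2026) treats infinite-horizon expectations when only the noise distribution is unknown. In cross sections, Chernozhukov, Fernández-Val and Galichon (2010) and Chernozhukov, Fernández-Val and Melly (2013) linearize the distribution implied by one fitted quantile regression. Here arbitrarily many fitted regressions are composed. The following example shows the difficulties.

**Example 1.** Let $y_t=(1+y_{t-1})V(U_t)$, where the $U_t$ are i.i.d. uniform and $V$ is the quantile function of a positive random variable. The $h$-step $\tau$-quantile does not have slope $V(\tau)^h$. It depends on $V(u)$ at every $u\in(0,1)$, including extreme levels where $V$ is poorly estimated and may exceed one. Moreover, the fitted coefficients are step functions of $u$. The fitted transition law is therefore discrete and stays at total variation distance one from the true law, so perturbation bounds in that distance give nothing.

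Our results are as follows.

1. The estimated exact response has a Bahadur representation with remainder close to $(T\delta)^{-3/4}$, where $\delta$ is the time bandwidth. It holds uniformly over dates, quantiles, histories, shocks and all horizons (Theorem 2.1). No condition is imposed on the multi-step densities.
2. A bootstrap with independent weights gives asymptotically exact bands over all these indices at once. It needs no density or long-run variance estimate (Theorem 2.2).
3. In linear models with a spectral gap, the long-horizon quantile response is a quantile-specific linear function of the mean response (Theorem 2.3).
4. The uniform rate $(\log T/T)^{2/5}$, whose exponent does not depend on the dimension of the state, is optimal. With one dominant root, the relative error can vanish uniformly up to horizon $h_T$ exactly when $h_T=o((T/\log T)^{2/5})$ (Theorem 2.4).

These results require the one-step model to hold at every quantile level. They also require tail regularity and more moments than the projection theory does. The paper contains no numerical study.

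Section 2 states the results and Section 3 concludes. Appendix A verifies the assumptions in examples, and Appendix B contains the proofs.

We write $|\cdot|$ for the Euclidean or spectral norm, $\|\cdot\|_a$ for the $L^a$ norm, $[p]=\{1,\dots,p\}$ and $\bar u=u(1-u)$. The check function is $\rho_u(e)=e\{u-I(e<0)\}$. The letters $c$ and $C$ denote positive constants.

## 2 The Setup, Theory and Methodology

Let $y_t\in\mathbb R^p$, $x_{t-1}=(y_{t-1}^\top,\dots,y_{t-q}^\top)^\top$ and $\gamma_t=t/T$. The initial state $x_0$ is fixed. For $\ell\in[p]$ and $t\in[T]$,

$$
y_{\ell,t}=z_{\ell,t}^\top\beta_\ell(U_{\ell,t},\gamma_t),\qquad z_{\ell,t}=g_\ell(y_{1,t},\dots,y_{\ell-1,t},x_{t-1}).\tag{2.1}
$$

The ranks $U_{\ell,t}$ are i.i.d. uniform on $(0,1)$. Each $g_\ell$ is known, has first coordinate one, and has bounded continuous first and second derivatives. The model is *linear* if the other coordinates of $g_\ell$ are some or all of its arguments. We write one period of (2.1) as $x_t=G(x_{t-1};\beta(U_t,\gamma_t))$.

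**Remark 1.** Assumption 4.1 of Gao, Liu and Peng (2026), applied to $j=1,2,\dots$ in turn, makes the components of $y_t$ independent given $x_{t-1}$. For a Markov process, their model with an intercept is thus (2.1) with $z_{\ell,t}=(1,x_{t-1}^\top)^\top$. We also allow contemporaneous effects and nonlinear regressors.

Fix $j\in[p]$ and a bounded set $\mathcal V$ of values of $(y_{1,t},\dots,y_{j,t},x_{t-1})$. A *path* from $v\in\mathcal V$ completes the current period, called period 0, and continues (2.1) with fresh ranks. It is *frozen at* $\gamma$ if every period uses $\beta(\cdot,\gamma)$. It is a *calendar path* if period $k$ uses $\beta(\cdot,\gamma_{t+k})$.

**Definition 1.** Let $Q_i^{(h)}(\tau\mid v,\gamma)$ be the $\tau$-quantile of variable $i$ in period $h$ of the frozen path. The exact quantile impulse response is

$$
\Delta(\theta)=Q_i^{(h)}(\tau\mid v',\gamma)-Q_i^{(h)}(\tau\mid v,\gamma),\qquad\theta=(i,h,\tau,v,v',\gamma).
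$$

A shock to $y_{j,t}$ corresponds to $v$ and $v'$ that differ only in that coordinate. Fix $\tau_0\in(0,1/2)$. The index set $\Theta$ contains all $i\in[p]$, all integers $h\ge0$ (with $i>j$ if $h=0$), all $\tau\in[\tau_0,1-\tau_0]$, all $v,v'\in\mathcal V$, and all sample dates $\gamma=\gamma_t\in[\delta,1-\delta]$.

### 2.1 Stationary Approximation

**Assumption 1.** For each $\ell$ there is a positive $C^1$ function $s_\ell$ on $(0,1)$ such that, with $m_\ell(u)=1+|\int_{1/2}^us_\ell|$:

1. $|s_\ell'|\le Cs_\ell/\bar u$, $\ s_\ell\le C\bar u^{-1-1/\nu}$ and $m_\ell\le C\bar u^{1/2}s_\ell$.
2. $|\partial_\gamma^k\beta_\ell|\le Cm_\ell$ and $|\partial_\gamma^k\partial_u\beta_\ell|\le Cs_\ell$ for $k=0,1,2$, and $|\partial_u^2\beta_\ell|\le Cs_\ell/\bar u$. These derivatives are continuous.

**Assumption 2.**

1. Along every frozen or calendar path from $x_0$ or from $\mathcal V$, each variable has $L^\nu$ norm at most $C$. For some $c_0>0$, the regressor of equation $\ell$ lies almost surely in
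$$\mathcal Z_\ell=\{z:z_1=1,\ z^\top\partial_u\beta_\ell(u,\gamma)\ge c_0s_\ell(u)\text{ for all }u,\gamma\}.$$
2. There are $\varrho<1$ and norms satisfying $c|x|\le|x|_\gamma\le C|x|$ and $|x|_\gamma\le(1+C|\gamma-\gamma'|)|x|_{\gamma'}$ such that, for all $x,x'\in\mathbb R^{pq}$,
$$E|G(x;\beta(U,\gamma))-G(x';\beta(U,\gamma))|_\gamma^2\le\varrho^2|x-x'|_\gamma^2.$$
3. The regressors $\tilde z_\ell$ of the stationary frozen process satisfy $\lambda_{\min}(E[\tilde z_\ell\tilde z_\ell^\top])\ge c$ for all $\gamma$.

The function $s_\ell$ is a reference quantile density, and Assumption 1.1 is a tail condition of the type used by Csörgő and Révész (1978). It allows Gaussian tails, Student tails with more than $\nu$ degrees of freedom, and gamma or beta laws with shape parameters at least two. It excludes densities that jump at an endpoint.

Assumption 2.1 says that the true quantiles do not cross. Assumption 2.2 is mean-square contraction, under which the stationary frozen process exists (Wu and Shao, 2004). Individual quantiles may be explosive.

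**Proposition 2.1.** *Let Assumptions 1 and 2 hold with $\nu$ sufficiently large. Let $\Delta^{\rm cal}(\theta)$ be the response computed from calendar paths, for $\gamma=\gamma_t$ and $t+h\le T$. For large $T$,*

$$
|\Delta(\theta)|\le C\varrho^h,\qquad|\Delta^{\rm cal}(\theta)-\Delta(\theta)|\le C\log T/T.
$$

The quantity $\Delta^{\rm cal}$ is the counterfactual response in Section 2.4 of Gao, Liu and Peng (2026). The second bound is smaller than the remainders below, so Theorems 2.1 and 2.2 hold for $\Delta^{\rm cal}$ as well.

### 2.2 Estimation

**Assumption 3.** The kernel $K$ is a symmetric Lipschitz density supported on $[-1,1]$, and $cT^{-3/10}\le\delta\le C(\log T/T)^{1/5}$.

Put $n=T\delta$ and $w_t=(\gamma_t-\gamma)/\delta$. For every $u\in(0,1)$, let $\widehat\beta_\ell(u,\gamma)$ be the component $b_0$ of any measurable minimizer of

$$
\sum_{t=1}^TK(w_t)\,\rho_u\big(y_{\ell,t}-z_{\ell,t}^\top b_0-w_tz_{\ell,t}^\top b_1\big).\tag{2.2}
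$$

Define $\widehat Q_i^{(h)}$ and $\widehat\Delta$ by Definition 1 with $\widehat\beta$ in place of $\beta$, holding the data fixed. They are well defined even when the fitted quantiles cross, and simulation computes them to any desired accuracy.

The linear approximation has two ingredients. The first approximates $\widehat\beta_\ell-\beta_\ell$:

$$
L_\ell(u)=H_\ell(u)^{-1}\frac1n\sum_{t=1}^TK(w_t)z_{\ell,t}\{u-I(U_{\ell,t}\le u)\}+\beta_\ell^\delta(u),\tag{2.3}
$$

where

$$
H_\ell(u)=E\Big[\frac{\tilde z_\ell\tilde z_\ell^\top}{\tilde z_\ell^\top\partial_u\beta_\ell(u,\gamma)}\Big],\qquad\beta_\ell^\delta(u)=\int K(w)\{\beta_\ell(u,\gamma+\delta w)-\beta_\ell(u,\gamma)\}\,dw.
$$

The second carries a coefficient error to the multi-step quantile. Let $Z$ be the regressor of variable $i$ in period $h$ of the frozen path. For functions $d=(d_1,\dots,d_p)$ of $u$, let $\dot Z(d)$ be the derivative of $Z$ at $\varepsilon=0$ when $\beta$ is replaced by $\beta+\varepsilon d$ and the ranks are held fixed. Let $F(y\mid z)$ and $f(y\mid z)$ be the distribution function and density of $z^\top\beta_i(U,\gamma)$. With $Q=Q_i^{(h)}(\tau\mid v,\gamma)$ and $u_Z=F(Q\mid Z)$, set

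$$
\mathcal D_v(d)=\frac{E\big[f(Q\mid Z)\{\dot Z(d)^\top\beta_i(u_Z,\gamma)+Z^\top d_i(u_Z)\}\big]}{E[f(Q\mid Z)]},\qquad\mathcal L_\theta=\mathcal D_{v'}-\mathcal D_v.\tag{2.4}
$$

The integrand is zero when $u_Z\in\{0,1\}$. Thus $\mathcal D_v(d)$ is the mean displacement of the outcome among the paths that end at its $\tau$-quantile. For smooth finite-dimensional perturbations, this is the sensitivity formula of Hoderlein and Mammen (2007) and Hong (2009).

**Theorem 2.1 (Bahadur Representation).** *There are $\kappa$ and $\nu_0\ge100\kappa$, depending only on $(p,q)$, such that under Assumptions 1–3 with $\nu\ge\nu_0$,*

$$
\sup_{\theta\in\Theta}|\widehat\Delta(\theta)-\Delta(\theta)-\mathcal L_\theta(L)|=O_P\big(T^{\kappa/\nu}n^{-3/4}\big).
$$

*The same bound holds for $\widehat Q_i^{(h)}-Q_i^{(h)}-\mathcal D_v(L)$. Moreover,*

$$
\sup_{\theta\in\Theta}|\widehat\Delta(\theta)-\Delta(\theta)|=O_P\big(\sqrt{\log T/n}+\delta^2\big).
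$$

From now on $\nu\ge\nu_0$.

### 2.3 Simultaneous Inference

Draw i.i.d. weights $\omega_t$, independent of the data and equal to 0 or 2 with probability one half each. Compute $\widehat\Delta^*$ by using $\omega_tK(w_t)$ in (2.2), with the same weights for all equations, levels and dates.

Choose a nonrandom set $\Theta_0\subseteq\Theta$ and a nonrandom shape $\varpi(\theta)\in[c,C]$. For $\alpha\in(0,1)$, let $\widehat c$ be the $(1-\alpha)$-quantile, given the data, of $\sup_{\Theta_0}|\widehat\Delta^*-\widehat\Delta|/\varpi$.

**Theorem 2.2.** *Let Assumptions 1–3 hold. Suppose that $T\delta^5\log^2T\to0$ and $\sup_{\theta\in\Theta_0}n\operatorname{Var}(\mathcal L_\theta(L))\ge c$. Then $\widehat c=O_P(\sqrt{\log T/n})$ and*

$$
P\big(|\widehat\Delta(\theta)-\Delta(\theta)|\le\widehat c\,\varpi(\theta)\ \text{ for all }\theta\in\Theta_0\big)\to1-\alpha.
$$

The variance condition concerns only one element of $\Theta_0$. It holds whenever $\Theta_0$ contains the response of the next variable in the ordering to a shock that moves its regressor by a fixed vector $e\ne0$, because then $\mathcal L_\theta(L)=e^\top L_i(\tau)$.

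One band tests several hypotheses together, such as constancy over time, equality across quantiles, and proportionality to the shock. A hypothesis is rejected if no function satisfying it lies inside the band. The asymptotic probability of any false rejection is at most $\alpha$.

### 2.4 Long Horizons

In a linear model, $G(x;b)=a(b)+B(b)x$. Let $M_h$ be a product of $h$ independent copies of $B(\beta(U,\gamma))$, and let $\bar B(\gamma)=E[M_1]$ be the companion matrix of the conditional mean. Let $\mu$ be the mean difference between the states reached from $v'$ and $v$ at the end of period 0. The mean response at horizon $h$ is then $\bar B(\gamma)^h\mu$.

**Assumption 4.** The model is linear. There are $r_0<r<1$ such that, for all $\gamma\in[0,1]$, $E(|M_h|^2+|M_h|^3)\le Cr_0^h$ and $\bar B(\gamma)$ has no eigenvalue of modulus $r$.

**Theorem 2.3.** *Under Assumptions 1, 2 and 4, there are bounded vectors $\pi_i(\tau,\gamma)$, not depending on $h$, $v$ or $v'$, such that for all $\theta\in\Theta$,*

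$$
|\Delta(\theta)-\pi_i(\tau,\gamma)^\top\bar B(\gamma)^h\mu|\le Cr^h.
$$

The expansion is informative when $\bar B(\gamma)$ has an eigenvalue of modulus greater than $r$. Its proof adapts the spectral-gap approach to Markov operators (see Guibourg et al., 2011).

**Example 1 (continued).** Let $V(U)$ be a ratio of independent standard gamma variables with shapes $\alpha_1\ge2$ and $\alpha_1+\alpha_2$, where $\alpha_2>\nu$. Put $\lambda=E[V(U)]$. Let $\tilde y$ have the stationary law and let $Q_\infty(\tau)$ be its quantile. Appendix A2 shows that, for a unit shock,

$$
\lambda^{-h}\Delta(\theta)\to\frac{Q_\infty(\tau)\{1+Q_\infty(\tau)\}}{E[\tilde y(1+\tilde y)]}\qquad(h\to\infty).\tag{2.5}
$$

All quantiles decay at the same rate, even those with $V(\tau)>1$, but their ratios do not tend to one. Responses that draw together at long horizons therefore need not indicate symmetric transmission.

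### 2.5 Optimality

Since responses decay, relative accuracy is the more demanding criterion at long horizons. Suppose that exactly one eigenvalue $\lambda(\gamma)$ of $\bar B(\gamma)$, counted with multiplicity, has modulus greater than $r$. Let $\widehat\lambda(\gamma)$ be the dominant eigenvalue of $B(\int_0^1\widehat\beta(u,\gamma)du)$, and put $h_0=\lceil\log\log T\rceil$. Showing only the horizon in the notation, define

$$
\widetilde\Delta_h=\widehat\Delta_h\quad(h\le h_0),\qquad\widetilde\Delta_h=\widehat\lambda^{\,h-h_0}\widehat\Delta_{h_0}\quad(h>h_0).
$$

For the lower bounds, let $\mathcal P$ consist of the models $y_t=a(\gamma_t)y_{t-1}+\Phi^{-1}(U_t)$ with $y_0=0$, $|a-\frac12|\le\frac1{20}$ and $|a'|,|a''|\le1$. They satisfy our assumptions with common constants and $r=0.4$. Their unit response is $a(\gamma)^h$.

**Theorem 2.4.** *Let $\epsilon_T=(\log T/T)^{2/5}$ and $\delta=\epsilon_T^{1/2}$.*

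1. *Under Assumptions 1–3, $\sup_\Theta|\widehat\Delta-\Delta|=O_P(\epsilon_T)$. If also Assumption 4 holds with a single dominant eigenvalue as above, and $h_T\epsilon_T\to0$, then*
$$\sup_{\theta\in\Theta,\ h\le h_T}|\lambda(\gamma)|^{-h}|\widetilde\Delta(\theta)-\Delta(\theta)|\to_P0.$$
2. *There is $c>0$ such that, for large $T$ and every estimator $\check\Delta$,*
$$\sup_{\mathcal P}P\Big(\max_{\gamma_t\in[1/4,3/4]}|\check\Delta_1(\gamma_t)-a(\gamma_t)|\ge c\epsilon_T\Big)\ge\tfrac12.$$
*If $h_T\epsilon_T$ is bounded away from zero along a subsequence, there is $c'>0$ such that eventually along it, for every estimator,*
$$\sup_{\mathcal P}P\Big(\max_{\gamma_t\in[1/4,3/4]}\Big|\frac{\check\Delta_{h_T}(\gamma_t)}{a(\gamma_t)^{h_T}}-1\Big|\ge c'\Big)\ge\tfrac12.$$

The upper bounds depend on the model only through the constants in the assumptions and the spectral gap, so they are uniform over such classes.

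## 3 Conclusion

When a time-varying QVAR holds at all quantile levels, its exact impulse responses are estimable at the optimal one-dimensional rate. One bootstrap band covers them over dates, quantiles, histories, shocks and horizons. We have not determined the smallest admissible moment order, nor a limit distribution for the relative error at long horizons.

## Appendix A

### A1 Verifying the Assumptions

Consider a linear model satisfying Assumptions 1 and 2.1. Assumption 2.2 holds if $E[M_1\otimes M_1]$ has spectral radius below one for every $\gamma$. Indeed, $|x|_\gamma^2=\sum_{k\ge0}E|M_kx|^2$ satisfies $E|M_1x|_\gamma^2=|x|_\gamma^2-|x|^2$. Its matrix solves a uniformly invertible linear system whose coefficients are Lipschitz in $\gamma$.

Assumption 2.3 is then automatic. The nonconstant regressors have a bounded joint density, so their covariance determinant is bounded below, while their second moments are bounded above.

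This covers stable Gaussian VARs with $C^2$ coefficients and nonsingular innovation covariance. It also covers the growth-at-risk system

$$
y_{1,t}=\Phi^{-1}(U_{1,t})+a_1(\gamma_t)y_{1,t-1}-a_2(\gamma_t)(1-U_{1,t})y_{2,t-1},\qquad y_{2,t}=V_2(U_{2,t})+a_3(\gamma_t)U_{2,t}y_{2,t-1}.
$$

Here $V_2$ is the gamma quantile function with shape two, and the $C^2$ coefficients satisfy $\max|a_1|<1$, $a_2\ge0$ and $0\le a_3\le1$. A nonnegative spread $y_{2,t}$ stays nonnegative, which gives non-crossing. For each $\nu$, the system contracts in $L^\nu$ under the norm $|x_1|+C|x_2|$ with $C$ large. This gives the moment bound.

### A2 Details for Example 1

Take $s=V'$ and nonnegative initial states. Then $s(u)\asymp u^{1/\alpha_1-1}$ near zero and $s(u)\asymp(1-u)^{-1-1/(\alpha_1+\alpha_2)}$ near one, and Assumption 1 holds.

The function $k\mapsto E[V^k]$ is strictly log-convex, symmetric about $\alpha_2/2$, and equal to one at zero. Hence $E[V^\nu]<1$ and $E[V^3]<E[V^2]<\lambda$. This gives Assumptions 2 and 4 with $r<\lambda$.

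The beta-gamma identity shows that the stationary density is $f_\infty(y)\propto y^{\alpha_1-1}(1+y)^{-\alpha_1-\alpha_2}$ (Chamayou and Letac, 1991). Now give each rank the density $V(u)/\lambda$. This produces the same model with parameters $(\alpha_1+1,\alpha_2-2)$. Write $f_h^\star$ and $f_\infty^\star$ for its $h$-step and stationary densities.

By this change of measure, the function $p_h$ in the proof of Theorem 2.3 equals $-\lambda^hf_h^\star$. Also $f_h^\star\to f_\infty^\star$, since the tilted transition density is bounded and continuous in the state. Therefore $\pi(\tau)=(f_\infty^\star/f_\infty)(Q_\infty(\tau))$. This density ratio is proportional to $y(1+y)$, which proves (2.5).

## Appendix B

### B1 Notation and Preliminary Lemmas

The number $\kappa$ depends only on $(p,q)$ and may change between occurrences. We write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le CT^{\kappa/\nu}b$ for all values of the indices, on an event whose probability tends to one. This absorbs logarithms. Only finitely many $\kappa$ occur, and $\nu_0$ is chosen so that each $\kappa/\nu\le1/100$.

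We omit $\ell$ and $\gamma$ when they are clear. The assumptions give

$$
m(u)\le C\bar u^{-1/\nu},\qquad\delta^2\prec n^{-1/2},\qquad\max_t(|y_t|+|z_{\ell,t}|)\prec1.
$$

Along a path, $X_k$ is the state at the end of period $k$. The outcome has distribution function $F_h(y)=E[F(y\mid Z)]$ and density $f_h(y)=E[f(y\mid Z)]$.

Let $\mathcal Z^+$ be $\mathcal Z$ with $c_0/2$ in place of $c_0$. It is convex. For some $c_1>0$, it contains every $z$ with $z_1=1$ within distance $c_1$ of $\mathcal Z$.

**Derivatives of the recursion.** For a direction $e=(\dot x,\dot b)$, put $N(e)=|\dot x|+(1+|x|)|\dot b|$. The chain rule and induction over the $p$ equations give

$$
|dG(x;b)[e]|\le C(1+|b|)^{\kappa_0}N(e),\qquad|d^2G(x;b)[e,e']|\le C(1+|b|)^{\kappa_0}N(e)N(e'),\tag{B.1}
$$

with $\kappa_0=\kappa_0(p)$. The same bounds hold for the incomplete first and last periods of a path. Thus each bound below for states also holds for $Z$.

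**Propagation of errors.** Let $(X_{k-1},e_{k-1})$ be independent of $U_k$. Suppose that $e_k-\varepsilon_k$ equals either

$$
G(X_{k-1}+e_{k-1};\beta(U_k))-G(X_{k-1};\beta(U_k))\quad\text{or}\quad\nabla_xG(X_{k-1};\beta(U_k))e_{k-1}.
$$

Condition on the past and use Assumption 2.2, with Fatou's lemma in the second case. For $a\in\{1,2\}$ this gives

$$
\|e_k\|_a\le C\varrho^k\|e_0\|_a+C\sum_{l=1}^k\varrho^{k-l}\|\varepsilon_l\|_a.\tag{B.2}
$$

On calendar paths, changing the norm costs a factor $1+C/T$ per period. We absorb this by enlarging $\varrho$.

**Lemma B1.**

1. *On $\mathbb R\times\mathcal Z^+$, $F$ has gradient $f(y\mid z)(1,-\beta(u)^\top)^\top$, where $u=F(y\mid z)$. This gradient is bounded, and it is Lipschitz between $(y,z)$ and $(y',z')$ with constant $C(|z|+|z'|)$. Also, $F$ is Lipschitz in $\gamma$ with constant $C|z|$.*
2. *For every path and horizon, $f_h$ is bounded and Lipschitz, and $f_h\ge c\{F_h(1-F_h)\}^2$. The constants do not depend on $h$.*

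Define $\|d\|_*=\sum_\ell\{\int m_\ell^{\kappa_0}|d_\ell|+\sup_u|d_\ell|/s_\ell\}$. By (B.1), (B.2) and Lemma B1,

$$
E|\dot Z(d)|\le C\sum_\ell\int m_\ell^{\kappa_0}|d_\ell|,\qquad|\mathcal D_v(d)|\le C\|d\|_*.\tag{B.3}
$$

Lemmas B2 and B3 cover both $\omega_t\equiv1$ and the bootstrap weights. In the second case, $\omega_t$ multiplies $K(w_t)$ in (2.2) and (2.3).

**Lemma B2.** *Let $z_t$ collect the regressors at date $t$. Consider at most $CT^\kappa$ sequences $\varphi_t(z_t,U_t,\omega_t)$, each identically zero except at $Cn$ dates. Suppose that on $\prod_\ell\mathcal Z_\ell$, both $|\varphi_t|$ and its Lipschitz constant between $z$ and $z'$ are at most $C\{|z|+|z'|+\sum_\ell m_\ell(U_{\ell,t})\}^\kappa$. Then $n^{-1}\sum_t(\varphi_t-E\varphi_t)\prec n^{-1/2}$.*

Put $D=\widehat\beta-\beta$ and $\Psi(u,z)=z^\top L(u)/z^\top\partial_u\beta(u)$, with $\Psi=0$ at $u\in\{0,1\}$. The next lemma combines a tail expansion in the manner of Gutenbrunner et al. (1993) with local estimation as in Zhou and Wu (2009).

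**Lemma B3.**

1. *For $u,u'\in[0,1]$ and $z,z'\in\mathcal Z^+$,*
$$\Psi(u,z)-\Psi(u',z')\prec(|z|+|z'|)^2\big\{n^{-1/2}(|u-u'|^{1/2}+|z-z'|)+n^{-1}\big\}.$$
2. *For $\bar u\ge n^{-3/4}$, $D(u)\prec s(u)\sqrt{\bar u/n}$ and $D(u)-L(u)\prec s(u)n^{-3/4}$.*
3. *With integrals over all of $(0,1)$,*
$$\int(m+|D|)^\kappa|D|\prec n^{-1/2},\qquad\int(m+|D|)^\kappa|D|^2\prec n^{-3/4},\qquad\int m^\kappa|D-L|\prec n^{-3/4}.$$

**Lemma B4.** *For $a\le N\le CT^\kappa$ and dates $\gamma^a$, let*

$$
\xi_{t,a}=n^{-1/2}K\Big(\frac{\gamma_t-\gamma^a}\delta\Big)\sum_\ell z_{\ell,t}^\top\psi_{\ell,a}(U_{\ell,t}),\qquad\int\psi_{\ell,a}=0,\quad|\psi_{\ell,a}|\le Cm_\ell^\kappa.
$$

*Put $\mathcal M=|\sum_t\xi_t|_\infty$ and $\mathcal M^*=|\sum_t(\omega_t-1)\xi_t|_\infty$. Let $\mathcal M^G$ be the maximum norm of a centered Gaussian vector with the covariance of $\sum_t\xi_t$. With $\varsigma=\log^{-2}T$, uniformly in $x$,*

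$$
P(\mathcal M^G\le x-\varsigma)-o(1)\le P(\mathcal M\le x)\le P(\mathcal M^G\le x+\varsigma)+o(1).
$$

*The same holds for $\mathcal M^*$ given the data, with $o_P(1)$ errors. In particular, $\mathcal M=O_P(\sqrt{\log T})$.*

**Local inversion.** Let $z\in\mathcal Z^+$, $|z|\prec1$, $\bar u\ge n^{-3/4}$ and $e\prec s(u)\sqrt{\bar u/n}$. Then

$$
z^\top\beta(u)+e=z^\top\beta(\tilde u),\qquad\tilde u=u+\frac e{z^\top\partial_u\beta(u)}+O_\prec(n^{-1}).\tag{B.4}
$$

To see this, note that $s$ changes by a bounded factor on $[u-\bar u/2,u+\bar u/2]$ and that $\sqrt{\bar u/n}\le n^{-1/8}\bar u$. Hence a solution exists with $\tilde u-u\prec\sqrt{\bar u/n}$. Taylor's formula leaves an error $O_\prec((\tilde u-u)^2/\bar u)$.

### B2 Proofs of the Main Results

**Proof of Proposition 2.1.** The quantiles are bounded. By Lemma B1.2, they therefore differ by at most a constant times the uniform distance between the distribution functions.

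Drive all paths by the same ranks. By (B.2), changing $v$ to $v'$ changes $Z$ by at most $C\varrho^h$ in $L^2$. Lemma B1.1 gives $|\Delta|+|\Delta^{\rm cal}|\le C\varrho^h$.

Unfreezing the coefficients adds errors with $\|\varepsilon_k\|_2\le Ck/T$. Hence $|\Delta^{\rm cal}-\Delta|\le Ch/T$. Finally, $\min(h/T,\varrho^h)\le C\log T/T$. ∎

**Proof of Theorem 2.1.** In Steps 1–4 the data are fixed in the event of Lemma B3, and expectations are over fresh ranks.

*Step 1: linearizing the path.* Drive the true and fitted paths by the same ranks, and put $e_k=\widehat X_k-X_k$. Let

$$
\Gamma_k=C\prod_\ell\{m_\ell(U_{\ell,k})+|D_\ell(U_{\ell,k})|\}^\kappa.
$$

By (B.1), the recursion (B.2) applies with

$$
|\varepsilon_k|\le\Gamma_k|D(U_k)|\,(1+|X_{k-1}|+|e_{k-1}|).
$$

The factor $\Gamma_k|D(U_k)|$ is independent of the past. By Lemma B3.3, its $L^1$ and $L^2$ norms satisfy $\eta_1\prec n^{-1/2}$ and $\eta_2\prec n^{-3/8}$. Thus $\max_{l\le k}\|e_l\|_a\le C\eta_a(1+\max_{l\le k}\|e_l\|_a)$. It follows that $\|e_k\|_a\le C\eta_a$ for every $k$. Likewise, $\|\dot X_k(D)\|_2\le C\eta_2$.

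The difference $e_k-\dot X_k(D)$ obeys the linear form of (B.2), with errors at most

$$
\Gamma_k\{|e_{k-1}|^2+(1+|X_{k-1}|^2)|D(U_k)|^2\}.
$$

Their means are $O_\prec(n^{-3/4})$. Applying (B.3) to $D-L$, we obtain, uniformly in $h$,

$$
E|\widehat Z-Z|\prec n^{-1/2},\qquad E|\widehat Z-Z|^2+E|\widehat Z-Z-\dot Z(L)|\prec n^{-3/4}.\tag{B.5}
$$

*Step 2: integrating out the last rank.* Put $\widehat F(y\mid z)=\int_0^1I(z^\top\widehat\beta_i(u)\le y)du$. Let $z\in\mathcal Z^+$, $|z|\prec1$ and $u_0=F(y\mid z)$.

For $\bar u\ge n^{-3/4}$, (B.4) and Lemma B3.2 show that $z^\top\widehat\beta_i(u)\le y$ exactly when $\tilde u\le u_0$, where $\tilde u=u+\Psi(u,z)+O_\prec(n^{-3/4})$.

Outside a neighborhood of $u_0$ of radius $O_\prec(n^{-1/2})$, both $\tilde u-u_0$ and $u+\Psi(u_0,z)-u_0$ have the sign of $u-u_0$. Inside it, they differ by $O_\prec(n^{-3/4})$, by Lemma B3.1. The excluded ranks have measure $O(n^{-3/4})$. Also $\Psi(u_0,z)\prec\sqrt{\bar u_0/n}+n^{-1}$, so $u_0-\Psi(u_0,z)$ lies within $O_\prec(n^{-1})$ of $[0,1]$. Therefore

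$$
\widehat F(y\mid z)=F(y\mid z)-\Psi(F(y\mid z),z)+O_\prec(n^{-3/4}).\tag{B.6}
$$

*Step 3: the multi-step distribution.* The fitted distribution function is $\widehat F_h(y)=E[\widehat F(y\mid\widehat Z)]$. Let $A=\{|Z|\le T^{1/\nu},\ |\widehat Z-Z|\le c_1\}$. By (B.5), $P(A^c)\prec n^{-3/4}$.

On $A$, apply (B.6) at $\widehat Z$ and make two replacements.

- Replace $F(y\mid\widehat Z)$ by $F(y\mid Z)+\nabla_zF(y\mid Z)^\top(\widehat Z-Z)$. By Lemma B1.1, the mean error is $O_\prec(E|\widehat Z-Z|^2)$.
- Replace $\Psi(F(y\mid\widehat Z),\widehat Z)$ by $\Psi(F(y\mid Z),Z)$. By Lemma B3.1, the mean error is $O_\prec(n^{-1/2}E|\widehat Z-Z|^{1/2}+n^{-1})$.

Both errors are $O_\prec(n^{-3/4})$. On $A^c$, the two distribution functions contribute at most $P(A^c)$. The gradient term and $\Psi$ contribute $O_\prec(n^{-3/4})$ by Cauchy–Schwarz. Using (B.5) once more,

$$
\begin{aligned}
\widehat F_h(y)&=F_h(y)-\Lambda(y;v)+O_\prec(n^{-3/4}),\\
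\Lambda(y;v)&=E\big[\Psi(F(y\mid Z),Z)-\nabla_zF(y\mid Z)^\top\dot Z(L)\big].
\end{aligned}\tag{B.7}
$$

Here $\Lambda\prec n^{-1/2}$ and $\Lambda(Q;v)=f_h(Q)\mathcal D_v(L)$.

*Step 4: continuity and inversion.* We claim that

$$
\Lambda(y;v)-\Lambda(y';v')\prec n^{-3/4}\quad\text{if }\ y-y'\prec n^{-1/2}\ \text{ and }\ (h+1)\varrho^h|v-v'|\le C/T.\tag{B.8}
$$

With common ranks, $\|X_k-X_k'\|_2\le C\varrho^k|v-v'|$. Lemma B3.1 then handles the $\Psi$ term.

In the other term, replace $L$ by $D$ at a cost $O_\prec(n^{-3/4})$. The bounded gradient changes by $O_\prec(n^{-1/2})$ in $L^2$, as is seen by truncating $|Z|$ and $|Z'|$ at $T^{1/\nu}$. It is multiplied by $\dot Z(D)$, whose $L^2$ norm is $O_\prec(n^{-3/8})$.

Finally, $\dot X_k(D)-\dot X_k'(D)$ obeys (B.2) with errors at most

$$
C(1+|\beta(U_k)|)^{\kappa_0}|X_{k-1}-X_{k-1}'|\big\{|\dot X_{k-1}'(D)|+(1+|X_{k-1}|+|X_{k-1}'|)|D(U_k)|\big\}.
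$$

Their means are at most $C\varrho^k|v-v'|$. Hence $E|\dot Z(D)-\dot Z'(D)|\le C/T$, and (B.8) follows.

For $y-Q\prec n^{-1/2}$, (B.7), (B.8) and Lemma B1.2 now give

$$
\widehat F_h(y)=\tau+f_h(Q)\{y-Q-\mathcal D_v(L)\}+O_\prec(n^{-3/4}).
$$

Since $\widehat F_h$ is nondecreasing and $f_h(Q)\ge c$, we obtain $\widehat Q=Q+\mathcal D_v(L)+O_\prec(n^{-3/4})$. Taking differences proves the representation.

*Step 5: discretization and the rate.* Changing $(\tau,v)$ by $O(1/T)$ changes $Q$ and $f_h(Q)$ by $O(1/T)$. If $h>T$, this is also true of an arbitrary change of $v$ in $\mathcal V$. By (B.8), $\Theta$ therefore splits into at most $CT^\kappa$ nonrandom cells, on each of which $\mathcal L_\theta(L)$ oscillates by $O_\prec(n^{-3/4})$. All indices with $h>T$ form one cell.

By (B.3), $|\mathcal L_\theta(\beta^\delta)|\le C\delta^2$. Define $z^\top\psi_{\ell,\theta}(U)$ as $\mathcal L_\theta(d)$, where the only nonzero component of $d$ is

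$$
d_\ell(u)=H_\ell(u)^{-1}z\{u-I(U\le u)\}.
$$

The proof of Lemma B3 shows that $|H^{-1}|\le Cs$. Hence

$$
\|d\|_*\le C|z|\Big\{1+\int m^{\kappa_0}s\bar u+\Big|\int_U^{1/2}m^{\kappa_0}s\Big|\Big\}\le C|z|\,m(U)^{\kappa_0+1}.
$$

Fubini's theorem gives $\int\psi_{\ell,\theta}=0$. Thus $\sqrt n\,\mathcal L_\theta(L-\beta^\delta)$ has the form in Lemma B4. Applying that lemma to one point of each cell gives the rate. ∎

**Proof of Theorem 2.2.** The preceding proof also applies with bootstrap weights, with the same $H$ and $\beta^\delta$. By Markov's inequality, its exceptional event has conditional probability $o_P(1)$.

In each cell that meets $\Theta_0$, choose a point of $\Theta_0$ at which $\varpi$ is within $1/T$ of its infimum over that intersection. Add a point whose variance is bounded below. Define $\mathcal M$ and $\mathcal M^*$ from the functions $\psi_{\ell,\theta}/\varpi(\theta)$ at these points. Since $\sqrt n\delta^2\log T\to0$,

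$$
\sqrt n\sup_{\Theta_0}\frac{|\widehat\Delta-\Delta|}\varpi=\mathcal M+o_P\Big(\frac1{\log T}\Big),\qquad\sqrt n\sup_{\Theta_0}\frac{|\widehat\Delta^*-\widehat\Delta|}\varpi=\mathcal M^*+o_P\Big(\frac1{\log T}\Big).
$$

We use Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017). The maximum of $N$ centered jointly Gaussian variables, each with standard deviation at least $\sigma$, lies in an interval of length $\eta$ with probability at most $\eta(\sqrt{2\log N}+2)/\sigma$.

Fix $x_1>0$. With probability tending to one, all Gaussian coordinates whose standard deviation is below $x_1/(4\sqrt{\log(NT)})$ are smaller than $x_1/2$ in absolute value. Apply Nazarov's inequality to the other coordinates and their negatives. For $\eta<x_1/2$,

$$
\sup_{x\ge x_1}P(|\mathcal M^G-x|\le\eta)\le C\eta\log T/x_1+o(1).
$$

The added point gives $P(\mathcal M^G\le x_1)\le Cx_1$. Let $T\to\infty$ and then $x_1\downarrow0$. By Lemma B4, the sampling and bootstrap distribution functions of the two suprema both approach that of $\mathcal M^G$ uniformly, the second in probability. The latter distribution is continuous, so the coverage tends to $1-\alpha$. Its fixed quantiles are $O(\sqrt{\log T})$, which gives the width. ∎

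**Proof of Theorem 2.3.** Let $h\ge1$. Given $X_0=x$, the regressor $Z_h(x)$ is affine in $x$. Its slope $J_h$ is $M_{h-1}$ multiplied by a factor from the last period. For states $x$ from which all regressors stay in the sets $\mathcal Z_\ell$, define

$$
p_h(y,x)=E[J_h^\top\nabla_zF(y\mid Z_h(x))].
$$

By Assumption 2.1, all states used below have this property almost surely.

Write $X_k=M_kx+\sum_{l\le k}M_{l+1:k}a_l$, where $M_{l+1:k}=B_k\cdots B_{l+1}$. Independence gives

$$
E[|M_k|^2|M_{l+1:k}a_l|]\le E|M_{l+1:k}|^3\;E[|B_l|^2|a_l|]\;E|M_{l-1}|^2\le Cr_0^k.
$$

Hence $E[|J_h|^2|Z_h(x)|]\le Cr^h(1+|x|)$. By Lemma B1.1, $|p_h|\le Cr^{h/2}$ and

$$
|p_h(y,x)-p_h(y',x')|\le C(1+|x|+|x'|)\big(r^h|x-x'|+r^{h/2}|y-y'|\big).\tag{B.9}
$$

Taylor's formula for $F$, followed by (B.9), gives

$$
F_h(y\mid v')-F_h(y\mid v)=p_h(y,x_0)^\top\mu+O(r^h).
$$

Couple the paths with the stationary process. Then $F_h$ and $f_h$ are uniformly within $Cr^{h/2}$ of their stationary limits. Both quantiles therefore equal $Q_\infty+O(r^{h/2})$, and $f_\infty(Q_\infty)\ge c$. Expanding the identity $F_h(Q'\mid v')=F_h(Q\mid v)$ gives

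$$
\Delta(\theta)=-p_h^\top\mu/f_\infty(Q_\infty)+O(r^h),\qquad p_h:=p_h(Q_\infty,x_0).
$$

Put $A=\bar B^\top$. Conditioning on period 1 and using (B.9),

$$
p_{h+1}=E[B_1^\top p_h(Q_\infty,a_1+B_1x_0)]=Ap_h+e_h,\qquad|e_h|\le Cr^h.
$$

Let $\Pi$ be the spectral projector of $A$ for the eigenvalues of modulus greater than $r$. By continuity in $\gamma$ and compactness, the resolvent is uniformly bounded on an annulus $r_1\le|\zeta|\le r_2$ with $r_1<r<r_2$. Cauchy's formula gives $|A^k(I-\Pi)|\le Cr_1^k$ and $|A^{-k}\Pi|\le Cr_2^{-k}$, where the inverse is taken on the range of $\Pi$.

Set $e_0=p_1$ and $p_\infty=\sum_{k\ge0}A^{-k-1}\Pi e_k$. Then

$$
p_h-A^hp_\infty=\sum_{k<h}A^{h-1-k}(I-\Pi)e_k-\sum_{k\ge h}A^{h-1-k}\Pi e_k=O(r^h).
$$

Take $\pi_i=-p_\infty/f_\infty(Q_\infty)$. The case $h=0$ follows from boundedness. ∎

**Proof of Theorem 2.4.** (1) The first claim is Theorem 2.1.

The matrix $B(b)$ is affine in each $b_\ell$ separately, and the ranks are independent. Hence $\bar B=B(\int\beta)$. The functional $d\mapsto\int d$ is bounded for $\|\cdot\|_*$. Lemmas B3 and B4 therefore give $\max_\gamma|\int D|=O_P(\epsilon_T)$, as in Step 5.

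The dominant eigenvalue is simple and uniformly isolated, so $\max_\gamma|\widehat\lambda/\lambda-1|=O_P(\epsilon_T)$. Consequently $(\widehat\lambda/\lambda)^{h-h_0}\to_P1$ uniformly for $h_0\le h\le h_T$.

For $h\le h_0$, we have $|\lambda|^{-h}|\widehat\Delta_h-\Delta_h|=O_P(r^{-h_0}\epsilon_T)=o_P(1)$. For $h\ge h_0$, the preceding proof gives $\lambda^{-h}\Delta_h=\pi_i^\top\mu+O((r/r_2)^{h_0})$, because $Ap_\infty=\lambda p_\infty$. These three facts prove the second claim.

(2) Choose $N\asymp1/\delta$ sample dates $\gamma^k\in[1/4,3/4]$ more than $2\delta$ apart. Let $\phi$ be smooth and supported on $[-1,1]$, with $0\le\phi\le\phi(0)=1$. For small $c_2>0$, put

$$
a_0=\tfrac12,\qquad a_k(\gamma)=\tfrac12+c_2\delta^2\phi((\gamma-\gamma^k)/\delta).
$$

These models belong to $\mathcal P$, and

$$
{\rm KL}(P_k,P_0)=\tfrac12\sum_t\{a_k(\gamma_t)-\tfrac12\}^2E_k[y_{t-1}^2]\le Cc_2^2T\delta^5\le\tfrac14\log N.
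$$

By Fano's inequality, any rule for identifying $k$ has maximal error probability at least $3/4-\log2/\log N$, which exceeds $1/2$ for large $T$.

Under $P_k$, the one-step response at $\gamma^k$ exceeds that at the other chosen dates by $c_2\epsilon_T$. At horizon $h_T$, it exceeds them by a factor of at least $1+2c_2h_T\epsilon_T$. An estimator with smaller errors than those stated would therefore identify $k$ as the location of its maximum over these dates. ∎

### B3 Proofs of the Preliminary Lemmas

**Proof of Lemma B1.** (1) Where $u=F(y\mid z)\in(0,1)$, differentiate $z^\top\beta(u)=y$. This gives the stated gradient, with $f=1/z^\top\partial_u\beta(u)$, and

$$
|\nabla F|\le\frac{Cm}s\le C\bar u^{1/2},\qquad|\nabla^2F|\le C\Big(\frac ms+\frac{|z|m^2}{\bar us^2}\Big)\le C|z|,\qquad|\partial_\gamma F|\le C|z|.
$$

The function $F$ is continuous, and its gradient tends to zero as $u$ tends to 0 or 1. Extending the gradient by zero therefore preserves differentiability and the Lipschitz bounds along segments.

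(2) The upper bounds follow from part 1. For the lower bound, put $\phi=F(y\mid Z)$, so that

$$
F_h(1-F_h)=E[\phi(1-\phi)]+\operatorname{Var}(\phi).
$$

Since $s\le C\bar u^{-2}$, we have $\phi(1-\phi)\le C\{|Z|f(y\mid Z)\}^{1/2}$. The first term is thus at most $Cf_h^{1/2}$.

For a $C^1$ function $g$ and independent uniforms $U,U'$, we have $E|g(U)-g(U')|\le2\int\bar u|g'(u)|du$. Apply this to each term of the martingale decomposition of $\phi$ in the ranks:

$$
\operatorname{Var}(\phi)\le E|\phi-E\phi|\le2\|\nabla_zF(y\mid Z)\|_2\sum_{k,\ell}\Big\|\bar U_{\ell,k}\frac{\partial Z}{\partial U_{\ell,k}}\Big\|_2.
$$

Because $\bar us\le C\bar u^{-1/\nu}$, (B.1) and (B.2) bound each summand by $C\varrho^{h-k}$. Also $fm^2\le C\bar u^{1/2}m\le C$, so $|\nabla_zF|^2\le Cf$. Hence the variance is at most $Cf_h^{1/2}$ too. ∎

**Proof of Lemma B2.** Replace $(U_{t-l},\omega_{t-l})$ by an independent copy. By (B.2), $z_t$ changes by at most $C\varrho^l$ in $L^2$. Interpolation with the $L^\nu$ bound gives geometric decay in $L^{\nu/2}$. By Hölder's inequality, the change in $\varphi_t$ decays geometrically in $L^a$ for $a=\nu/(2\kappa+2)$.

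Let $\mathcal F_t$ be generated by the ranks and weights up to date $t$. As in Wu (2005), the same bound applies to $E[\varphi_t\mid\mathcal F_{t-l}]-E[\varphi_t\mid\mathcal F_{t-l-1}]$. For each $l$ these are martingale differences. Burkholder's inequality, summed over $l$, gives $\|\sum_t(\varphi_t-E\varphi_t)\|_a\le C\sqrt n$. Markov's inequality and a union bound finish the proof. ∎

**Proof of Lemma B3.** Fix an equation. Put $W_t=(z_t^\top,w_tz_t^\top)^\top$ and $K_t=\omega_tK(w_t)/n$.

*An oscillation bound.* Let $u_t$ be either a constant $u'$ or $F(W_t^\top b\mid z_t)$ at date $\gamma_t$, with $|b|\le T$. Uniformly in $u,u',b$ and $\gamma$,

$$
\sum_tK_tW_t\{I(U_t\le u_t)-I(U_t\le u)-(u_t-u)\}\prec\sqrt{\max_t|u_t-u|/n}+n^{-1},\tag{B.10}
$$

where the maximum is over the kernel window.

To prove this, insert the predictable indicator $I(|z_t|\le T^{2/\nu})$. The summands become martingale differences bounded by $b_*=CT^{2/\nu}/n$, with predictable variation at most $CT^{4/\nu}\max_t|u_t-u|/n$. By Freedman (1975), a scalar martingale with such increments exceeds $x$ in absolute value, while its variation is at most $\sigma^2$, with probability at most $2\exp\{-x^2/(2\sigma^2+2b_*x)\}$. Apply this on a parameter grid of mesh $T^{-2}$, at dyadic values of $\max_t|u_t-u|$ between $1/n$ and one.

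Moving to the nearest grid point changes $u$ and $u_t$ by at most $1/T$. The number of ranks within $1/T$ of the grid thresholds has compensator at most four. The same inequality bounds this number by $C\log T$ at every grid point. This proves (B.10).

*Part 1.* For a unit vector $e$, Cauchy–Schwarz gives

$$
c\le\{E(e^\top\tilde z)^2\}^2\le E[(e^\top\tilde z)^2/|\tilde z|]\,E|\tilde z|^3.
$$

Hence the eigenvalues of $sH$ lie in $[c,C]$. Also $|(sH)'|\le C/\bar u$.

Let $S(u)=\sum_tK_tW_t\{u-I(U_t\le u)\}$. It vanishes at 0 and 1, and by (B.10) its increments are $O_\prec(\sqrt{|u-u'|/n}+n^{-1})$. This property survives multiplication by any bounded $A(u)$ with $|A'|\le C/\bar u$, because

$$
|A(u)-A(u')|\sqrt{\bar u}\le C\min(1,|u-u'|/\bar u)\sqrt{\bar u}\le C|u-u'|^{1/2}.
$$

Next, $|\beta^\delta/s|\le C\delta^2\bar u^{1/2}$ and $|(\beta^\delta/s)'|\le C\delta^2\bar u^{-1/2}$. So $L/s$ has the same property as $S$.

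Finally, multiply by $sz/z^\top\partial_u\beta$. This factor and its $z$-derivative are $O(|z|)$, and its $u$-derivative is $O(|z|^2/\bar u)$. Part 1 follows.

*Part 2.* Let $\bar u\ge n^{-3/4}$. Put $a_u=\sqrt{\bar u/n}$, $\sigma_t=z_t^\top\partial_u\beta(u,\gamma_t)$ and

$$
R_t=\beta(u,\gamma_t)-\beta(u,\gamma)-\delta w_t\partial_\gamma\beta(u,\gamma).
$$

In the kernel window, $|R_t|\le C\delta^2m\prec sa_u$. Define

$$
\widehat H=\sum_tK_tW_tW_t^\top/\sigma_t,\qquad\widehat R=\sum_tK_tW_tz_t^\top R_t/\sigma_t.
$$

By (B.2), $z_t$ is within $C(\delta+\varrho^t)$ in $L^2$ of the stationary regressor frozen at $\gamma$. This and a Riemann sum evaluate the means of $\widehat H$ and $\widehat R$. Lemma B2 controls their fluctuations on a grid of $u$ of mesh $T^{-2}$. That grid suffices, since the normalized summands have $u$-derivatives $O_\prec(n^{3/4})$. As $\delta\prec n^{-1/4}$,

$$
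s\widehat H=\operatorname{diag}\Big(1,\int w^2K\Big)\otimes sH+O_\prec(n^{-1/4}),\qquad\widehat R_{(1)}=H\beta^\delta+O_\prec(n^{-1/4}a_u),\tag{B.11}
$$

where $\widehat R_{(1)}$ is the first block. Also $S,\widehat R\prec a_u$. Therefore $d^\circ=\widehat H^{-1}(S+\widehat R)\prec sa_u$.

Let $b^\circ$ stack $\beta(u,\gamma)$ and $\delta\partial_\gamma\beta(u,\gamma)$. At $b^\circ+d$, a subgradient of the objective divided by $n$ is

$$
\mathcal S(d)=\sum_tK_tW_t\{I(U_t\le u_t)-u\},\qquad u_t=F(W_t^\top(b^\circ+d)\mid z_t).
$$

For $|d-d^\circ|\le sa_u$, (B.4) gives $u_t-u=(W_t^\top d-z_t^\top R_t)/\sigma_t+O_\prec(n^{-1})$. By (B.10),

$$
\mathcal S(d)=\widehat H(d-d^\circ)+O_\prec(\sqrt{a_u/n}).
$$

Thus $(d-d^\circ)^\top\mathcal S(d)>0$ on a sphere about $d^\circ$ of radius $O_\prec(s\sqrt{a_u/n})$. This sphere lies in the ball under consideration, because $\sqrt{a_u/n}\le n^{-1/16}a_u$. By convexity, every minimizer lies within the sphere. By (B.11), the first block of $d^\circ$ is $L+O_\prec(sn^{-1/4}a_u)$. This proves part 2.

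*Part 3.* We first bound any minimizer $\widehat b$ at any level. For $u\le1/2$, compare it with the constant fit $\min_ty_t$. Since $\rho_u(e)\ge u|e|$,

$$
\sum_tK_t|y_t-W_t^\top\widehat b|\le\sum_tK_t\big(y_t-\min_{t'}y_{t'}\big)\prec1.
$$

For $u>1/2$, use the maximum instead. By (B.11) and $s/\sigma_t\le C$, the matrix $\sum_tK_tW_tW_t^\top$ has eigenvalues at least $c$. Hence

$$
c|\widehat b|\le\max_t|W_t|\sum_tK_t|W_t^\top\widehat b|\prec1,
$$

and so $D\prec m$ on $(0,1)$.

On $\bar u\ge n^{-3/4}$, we have $m\prec1$ and $s\prec1/\bar u$. Integrating part 2 gives the required bounds there. On $\bar u<n^{-3/4}$, the bound $D\prec m$ makes the integrals involving $D$ of order $O_\prec(n^{-3/4})$.

It remains to integrate $m^\kappa|L|$ over the latter set. Where $\bar u\ge T^{-2}$, the proof of part 1 gives $L\prec(n\bar u)^{-1/2}+(n\bar u)^{-1}$, which contributes $O_\prec(n^{-7/8})$. With probability tending to one, no observed rank has $\bar U_t<T^{-2}$. Then $S\prec\bar u$ and $L\prec\bar u^{-1/\nu}$ on the remaining set, whose contribution is smaller. ∎

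**Proof of Lemma B4.** Use the smooth maximum of Chernozhukov, Chetverikov and Kato (2013). It gives a function $\chi$ with

$$
I(|y|_\infty\le x)\le\chi(y)\le I(|y|_\infty\le x+\varsigma),
$$

whose second and third partial derivatives have absolute sums bounded by a fixed power of $\log T$.

Let $\Sigma_t=E[\xi_t\xi_t^\top]$, and let $\zeta_t\sim N(0,\Sigma_t)$ be independent of each other and of the data. Then $E|\xi_t|_\infty^3+E|\zeta_t|_\infty^3\prec n^{-3/2}$. Put $\Xi_t=\sum_{1\le t'\le t}\xi_{t'}$ and $\chi_t(y)=E\chi(y+\sum_{t'>t}\zeta_{t'})$. Telescoping gives

$$
E\chi(\Xi_T)-E\chi\Big(\sum_t\zeta_t\Big)=\sum_tE\big[\chi_t(\Xi_{t-1}+\xi_t)-\chi_t(\Xi_{t-1}+\zeta_t)\big].
$$

The $\xi_t$ are martingale differences. By Taylor's formula, each summand is therefore

$$
\tfrac12E\big\langle\nabla^2\chi_t(\Xi_{t-1}),\,\xi_t\xi_t^\top-\Sigma_t\big\rangle+O_\prec(n^{-3/2}).
$$

Let $l=\lceil\log^2T\rceil$. Replacing $\Xi_{t-1}$ by $\Xi_{t-l}$ costs $O_\prec(n^{-3/2})$. Next recompute $\xi_t$ after resampling all ranks dated $t-l$ or earlier. By (B.2), this costs $O_\prec(\varrho^l)$. The recomputed vector has the same law and is independent of $\Xi_{t-l}$, so the remaining expectation is zero. The total error is $O_\prec(Tn^{-3/2})=O_\prec(T^{-1/20})=o(1)$.

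Given the data, the summands $(\omega_t-1)\xi_t$ are independent and centered. Replacing the multipliers by standard normals one at a time costs $O_\prec(\sum_t|\xi_t|_\infty^3)=o_P(1)$. Gaussian interpolation then replaces the covariance $\sum_t\xi_t\xi_t^\top$ by $\sum_t\Sigma_t$. Its cost is a power of $\log T$ times the largest entry of their difference, which is $O_\prec(n^{-1/2})$ by Lemma B2.

These bounds are uniform in $x$. Applying them at $x$ and $x-\varsigma$ proves both comparisons. The Gaussian variances are bounded, so $\mathcal M^G=O_P(\sqrt{\log T})$. ∎
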